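# No weak ε-nets for lines, even with flats of dimension d/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheong, Goaoc and Holmsen showed that the convex sets meeting an ε-fraction of a given set of lines in $\mathbb R^d$, $d\ge3$, cannot always be pierced by boundedly many lines. We show that boundedly many flats of dimension $\lfloor d/3\rfloor$ do not suffice either. More generally, $k$-flats have no bounded weak ε-nets of $m$-flats when $d\ge m+2\lfloor m/k\rfloor$, and our counterexamples have nearly optimal size. We also prove two converses. Bounded nets exist when $m\ge k(d-m)$, which settles codimension two completely. Every probability measure on lines has finite nets of $(\lceil d/3\rceil+1)$-flats, so for measures the constant $1/3$ is sharp.

## 1. Introduction

Let $k\le m<d$, and let $L$ be a finite set of $k$-flats in $\mathbb R^d$. A *weak ε-net of $m$-flats* for $L$ is a set of $m$-flats whose union meets every convex set that meets at least $\varepsilon|L|$ members of $L$. We say that $(k,m,d)$ *admits nets* if, for every $\varepsilon>0$, there are such nets of size bounded independently of $L$. Nets for a Borel probability measure on $k$-flats are defined in the same way, using compact convex sets. Increasing $m$ makes nets easier to find, so a negative result is stronger for larger $m$.

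### Previous results

- The triple $(0,0,d)$ admits nets. This is the weak ε-net theorem of Alon, Bárány, Füredi and Kleitman [1].
- The triple $(d-1,d-1,d)$, and hence every $(k,d-1,d)$, admits nets, by Alon and Kalai [2].
- The triple $(1,1,d)$ does not admit nets for $d\ge3$. This is the main theorem of Cheong, Goaoc and Holmsen [6], and it refutes Conjecture 7.8 in [3]. Their family of convex sets comes from a compactness argument, with no bound on its size.
- The later journal paper [7] states the disproof for $k$-flats. We therefore regard non-existence for $1\le k=m\le d-2$ as known.

Related work includes the failure of infinite $(p,q)$-theorems for lines in $\mathbb R^3$ [8], and positive transversal theorems for special families of convex sets [11, 13].

We know of no earlier result, positive or negative, for $1\le k<m\le d-2$. The example of [6] is three-dimensional, so by [2] boundedly many planes pierce it.

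### New results

**Theorem 1.** *Let $1\le k\le m$, $s=\lfloor m/k\rfloor$ and $d\ge m+2s$. Let $0<\varepsilon<1$, $N\ge1$ and $n=\lceil sN/(1-\varepsilon)\rceil$. There are a set $L$ of $n$ $k$-flats in $\mathbb R^d$ and a family $\mathcal F$ of at most*
$$\big(d(m+1)N+1\big)\binom{n}{sN}$$
*compact convex sets such that:*

1. *every member of $\mathcal F$ meets at least $\varepsilon n$ members of $L$;*
2. *for any $N$ flats of dimension $m$, some member of $\mathcal F$ is disjoint from all of them.*

*Both properties survive small perturbations of $L$, so $L$ may be taken in general position. Moreover, there is a probability measure on $k$-flats that has no finite weak ε-net of $m$-flats for any $\varepsilon<1$.*

The case $k=m=1$ contains the theorem of [6]. For lines, Theorem 1 allows every $m\le d/3$.

For fixed $k,m,d,\varepsilon$ we have $|L|=O(N)$ and $\log|\mathcal F|=O(N)$. Both orders are optimal:

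- Any $\lfloor(1-\varepsilon)n\rfloor+1$ members of $L$ pierce $\mathcal F$. Hence $n\ge N/(1-\varepsilon)$ in every example.
- A sample of $N$ random members of $L$ misses a given member of $\mathcal F$ with probability at most $(1-\varepsilon)^N$. Hence $|\mathcal F|\ge(1-\varepsilon)^{-N}$ in every example.

The next two theorems limit how far Theorem 1 can be extended.

**Theorem 2.** *If $m\ge k(d-m)$, then every finite set of $k$-flats in $\mathbb R^d$ has a weak ε-net of at most $C\varepsilon^{-C}$ $m$-flats, where $C$ depends only on $d$.*

**Theorem 3.** *For $d\ge3$ and $\varepsilon>0$, every Borel probability measure on lines in $\mathbb R^d$ has a finite weak ε-net of $(\lceil d/3\rceil+1)$-flats.*

Together these give the following.

**Corollary.**

(a) *For $1\le k\le d-2$, the triple $(k,d-2,d)$ admits nets if and only if $d\ge2k+2$.*

(b) *For $d\ge3$, the least $m$ for which $(1,m,d)$ admits nets lies between $\lfloor d/3\rfloor+1$ and $\lceil d/2\rceil$.*

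(c) *For $d\ge3$, the least $m$ for which every probability measure on lines has finite weak ε-nets of $m$-flats is $\lfloor d/3\rfloor+1$ or $\lceil d/3\rceil+1$. It equals $d/3+1$ when $3\mid d$.*

### Standard tools

A *semialgebraic family* is a family of subsets of $\mathbb R^g$ defined by one first-order formula over the ordered field $\mathbb R$, with varying parameters.

**(T1)** Semialgebraic maps do not increase dimension. A nonempty semialgebraic set $Y$ satisfies $\dim(\overline Y\setminus Y)<\dim Y$ [5, §2.8].

**(T2)** Semialgebraic families have finite VC-dimension, so the ε-net theorem [10] applies to them. For such a family and $\delta>0$ there is $q$ such that, for every probability measure, $q$ independent samples hit all members of measure at least $\delta$ with probability at least $1/2$.

**(T3)** For a semialgebraic family in $\mathbb R^g$ and $p\ge g+1$, there is $T$ with the following property (Matoušek [12]). If, in a finite subfamily of nonempty sets, some $g+1$ among every $p$ members intersect, then $T$ points pierce the subfamily.

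## 2. Proof of Theorem 1

### The construction

Put $m_0=k(s+1)-1$ and $d_0=m_0+2s$. Write points of $\mathbb R^{d_0}$ as
$$x=(y_1,\dots,y_{2s-1};\,z_0,\dots,z_s),\qquad y_i\in\mathbb R,\quad z_j\in\mathbb R^k,$$
and set $y_0=1$. For $\alpha\in[0,1]$ and $w\in\mathbb R^k$, let
$$p(\alpha,w)=(\alpha,\alpha^2,\dots,\alpha^{2s-1};\,w,\alpha w,\dots,\alpha^sw).$$
Each $F_\alpha=\{p(\alpha,w):w\in\mathbb R^k\}$ is a $k$-flat.

Let $\mathcal U$ be the set of polynomial maps $u:\mathbb R\to\mathbb R^k$ of degree at most $s$ whose coefficients have norm at most $1$. For $u\in\mathcal U$ and $S\subseteq[0,1]$, let
$$K(u,S)=\operatorname{conv}\{p(\alpha,u(\alpha)):\alpha\in S\}.$$
This set meets $F_\alpha$ for every $\alpha\in S$.

For $k=s=1$, the $F_\alpha$ are the rulings of the hyperbolic paraboloid used in [6]. The idea of bending a transversal very slightly also comes from that paper. The new point is that a convex combination of more than $s$ points of the curve $p(\alpha,u(\alpha))$ almost determines $u$. A dimension count then applies.

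**Lemma 4.** *Let $X\subset\mathbb R^{d_0}$ be semialgebraic, of dimension at most $m_0$. There is $u\in\mathcal U$ such that*
$$\int p(\alpha,u(\alpha))\,d\lambda(\alpha)\notin X$$
*for every finitely supported probability measure $\lambda$ on $[0,1]$ with more than $s$ atoms.*

*Proof.* For $x\in\mathbb R^{d_0}$ let $H=(y_{i+j})_{0\le i,j<s}$. Where $H$ is invertible, define
$$(r_j)_{j<s}=H^{-1}(y_{s+i})_{i<s},\qquad v=H^{-1}(z_i)_{i<s}\in(\mathbb R^k)^s,\qquad \zeta=z_s-\sum_{j<s}r_jz_j .$$
Where also $\zeta\ne0$, define the semialgebraic map
$$\Theta(x)=\big(v,\ \zeta/|\zeta|,\ |\zeta|\big)\in\mathbb R^{ks}\times S^{k-1}\times(0,\infty).$$

Let $Y$ be the image of the part of $X$ on which $\Theta$ is defined. The points of $\overline Y$ with last coordinate $0$ lie in $\overline Y\setminus Y$. By (T1), they form a set of dimension less than $m_0$. But $\mathbb R^{ks}\times S^{k-1}$ has dimension exactly $m_0$. So we can choose $u_0,\dots,u_{s-1}\in\mathbb R^k$ of norm less than $1$, and $e\in S^{k-1}$, such that
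$$\xi=\big((u_j)_{j<s},\,e,\,0\big)\notin\overline Y .$$
For a small $\eta>0$, put
$$u(\alpha)=\sum_{j<s}u_j\alpha^j+\eta\, e\,\alpha^s .$$

Let $\lambda$ have more than $s$ atoms, and let $x=\int p(\alpha,u(\alpha))\,d\lambda$. Then $y_i=\int\alpha^i\,d\lambda$ and $z_i=\int\alpha^iu\,d\lambda$. In particular, $H$ is positive definite.

By the definition of the $r_j$, the polynomial $P(\alpha)=\alpha^s-\sum_{j<s}r_j\alpha^j$ is orthogonal in $L^2(\lambda)$ to all polynomials of lower degree. The zeros of an orthogonal polynomial are real and lie in the convex hull of the support. Hence $|r_j|\le2^s$, and $|P|\le1$ on $[0,1]$. Since $\lambda$ has more than $s$ atoms, $0<\int P^2d\lambda\le1$.

For $i<s$ we have $z_i=\sum_{j<s}y_{i+j}u_j+\eta\, y_{i+s}e$. Therefore $v=(u_j+\eta r_je)_{j<s}$. By orthogonality,
$$\zeta=\int Pu\,d\lambda=\eta\, e\int P^2d\lambda .$$
Thus $\Theta(x)$ is defined, and
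$$\Theta(x)=\Big((u_j+\eta r_je)_{j<s},\ e,\ \eta\textstyle\int P^2d\lambda\Big).$$
This point is within $O_s(\eta)$ of $\xi$, uniformly in $\lambda$. For small $\eta$ it is not in $Y$, so $x\notin X$. ∎

We now move the construction to $\mathbb R^d$. Note that $0\le m_0-m\le k-1$. Let $\varphi:\mathbb R^{d_0}\to\mathbb R^d$ delete $m_0-m$ coordinates of $z_s$ and then embed the resulting $\mathbb R^{m+2s}$ in $\mathbb R^d$. The images $\varphi(F_\alpha)$ are distinct $k$-flats, because $y_1$ and $z_0$ are kept. The preimage of an $m$-flat has dimension at most $m_0$. From now on, $p$, $F_\alpha$ and $K(u,S)$ denote the images under $\varphi$.

**Lemma 5.** *For any $m$-flats $W_1,\dots,W_T$ in $\mathbb R^d$, there are $u\in\mathcal U$ and sets $Z_1,\dots,Z_T\subset[0,1]$, each of size at most $s$, such that $W_j\cap K(u,[0,1]\setminus Z_j)=\emptyset$ for every $j$.*

*Proof.* Choose $u$ by applying Lemma 4 to $\bigcup_j\varphi^{-1}(W_j)$. Consider the finitely supported probability measures $\lambda$ with $\int p(\alpha,u(\alpha))\,d\lambda\in W_j$. They form a convex set, and each has at most $s$ atoms. The support of an average is the union of the supports. Hence the union $Z_j$ of all their supports has at most $s$ points. ∎

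### The measure

Take the law of $F_\alpha$ for uniform $\alpha\in[0,1]$. Given finitely many $m$-flats, apply Lemma 5 and choose a compact set $S\subset[0,1]\setminus\bigcup_jZ_j$ of measure at least $\varepsilon$. The compact convex set $K(u,S)$ misses all the given flats. This proves the last assertion of Theorem 1.

### The finite family

Fix $A\subset[0,1]$ with $|A|=n$, and let $L=\{F_\alpha:\alpha\in A\}$. For $u\in\mathcal U$, let $\mathcal W_u$ be the set of $m$-flats that meet $K(u,A\setminus Z)$ for every $Z\subset A$ with $|Z|\le s$.

By Lemma 5, no finite set of flats contains a member of every $\mathcal W_u$. All the sets $K(u,A)$ lie in one closed ball, so the $\mathcal W_u$ are closed subsets of the compact space of $m$-flats meeting that ball. The space of $T$-tuples of such flats is also compact. It follows that, for every $T$, some finite subfamily of $\{\mathcal W_u\}$ has no transversal of size $T$.

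Represent an $m$-flat by $m+1$ affinely independent points. The $\mathcal W_u$ then form a semialgebraic family in $\mathbb R^g$, where $g=d(m+1)$. By (T3), there are $u^1,\dots,u^{gN+1}\in\mathcal U$ such that no flat belongs to more than $g$ of the sets $\mathcal W_{u^i}$. (If some $\mathcal W_u$ is empty, take every $u^i$ equal to that $u$.) Let
$$\mathcal F=\{K(u^i,S):\ 1\le i\le gN+1,\ \ S\subset A,\ \ |S|=n-sN\}.$$
This family obeys the stated size bound. Property 1 holds because $n-sN\ge\varepsilon n$.

Given $m$-flats $W_1,\dots,W_N$, there is an $i$ such that none of them lies in $\mathcal W_{u^i}$. So each $W_j$ misses some $K(u^i,A\setminus Z_j)$ with $|Z_j|\le s$. Choose $S\subset A\setminus\bigcup_jZ_j$ of size $n-sN$. Then $K(u^i,S)$ misses every $W_j$, which is property 2.

Finally, take a closed ball containing the $1$-neighbourhood of every member of $\mathcal F$. On the compact space of $N$-tuples of $m$-flats meeting this ball, the function $\max_{K\in\mathcal F}\min_j\operatorname{dist}(K,W_j)$ is continuous and positive. So we may replace each $K$ by a sufficiently small closed neighbourhood without losing property 2. After this change, property 1 survives small perturbations of $L$. This proves Theorem 1. ∎

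## 3. Proof of Theorem 2

In this section and the next we work in a real vector space $V$ of dimension $D$. A *body* is a nonempty compact convex subset of $V\setminus\{0\}$. An *ε-net* for linear subspaces $E_1,\dots,E_n$, with repetitions allowed, is a set of linear subspaces whose union meets every body that meets at least $\varepsilon n$ of the $E_i$.

To recover affine statements, identify $\mathbb R^d$ with $\{1\}\times\mathbb R^d\subset\mathbb R^{d+1}$ and replace flats by their linear spans. For finite $L$ it suffices to consider convex hulls of finite sets, and these are bodies.

Fix $k$, and let
$$w(D)=D-\Big\lfloor\frac{D-1}{k+1}\Big\rfloor .$$
This function is nondecreasing. The condition $m\ge k(d-m)$ is equivalent to $w(d+1)\le m+1$. So Theorem 2 follows from the next statement.

**Proposition 6.** *Every finite family of subspaces of $V$ of dimension at most $k+1$ has an ε-net of at most $C\varepsilon^{-C}$ subspaces of dimension at most $w(D)$, where $C=C(k,D)$.*

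We use a version of radial isotropic position, in the spirit of Forster [9] and of the geometric position of Brascamp–Lieb data [4]. We include the usual variational proof.

**Lemma 7.** *Let $E_1,\dots,E_n\subseteq V$ have dimension at most $k+1$. There are a surjective linear map $\pi:V\to\mathbb R^t$, with $t\ge1$, and a number $\sigma\le(k+1)/D$ such that*
$$\frac1n\sum_iP_i=\sigma I,$$
*where $P_i$ is the orthogonal projection onto $\pi E_i$.*

*Proof.* Choose a surjection $\pi:V\to\mathbb R^t$ minimizing $\sigma=\frac1{nt}\sum_i\dim\pi E_i$. Among the minimizers, take $t$ as small as possible. Comparison with an isomorphism gives $\sigma\le(k+1)/D$.

For $A\in SL_t(\mathbb R)$, let $J_i(A)$ be the factor by which $A$ scales volume on $\pi E_i$, with $J_i=1$ if $\pi E_i=0$. Put $\Psi(A)=\frac1n\sum_i\log J_i(A)$. We claim that $\Psi(A)\to\infty$ as $A\to\infty$.

It suffices to consider a sequence $A\to\infty$ whose right singular vectors converge to an orthonormal basis. Let the singular values be $e^{\lambda_1}\ge\dots\ge e^{\lambda_t}$. Let $r_{ij}$ be the rank on $\pi E_i$ of the first $j$ coordinates in the limit basis, and let $\bar r_j=\frac1n\sum_ir_{ij}$. By the choice of $\pi$, we have $\bar r_t=\sigma t$, and $\bar r_j>\sigma j$ for $0<j<t$.

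In the limit basis, the Plücker coordinate of $\pi E_i$ indexed by $\{j:r_{ij}>r_{i,j-1}\}$ is nonzero. Hence
$$\log J_i(A)\ge\sum_j\lambda_j(r_{ij}-r_{i,j-1})-O(1).$$
Average over $i$, sum by parts, and use $\sum_j\lambda_j=0$. This gives
$$\Psi(A)\ge\sum_{0<j<t}(\lambda_j-\lambda_{j+1})(\bar r_j-\sigma j)-O(1)\longrightarrow\infty .$$

So $\Psi$ attains its minimum at some $A$. Replace $\pi$ by $A\pi$. Differentiating at the minimum gives $\sum_i\operatorname{tr}(P_iX)=0$ for every traceless symmetric $X$. Hence $\frac1n\sum_iP_i$ is a scalar matrix, and its trace is $\sigma t$. ∎

*Proof of Proposition 6.* We use induction on $D$. For $D=1$, take the net $\{V\}$. For $D>1$, put $c=D-w(D)$ and $\delta=1/(4D)$.

**Step 1: every family has a $(1-\delta)$-net of size at most $T=T(k,D)$.** Take $\pi$ and $\sigma$ from Lemma 7, and let $U=\ker\pi$. Note that $c\sigma\le1-1/D$. Let $K$ be a body meeting at least $(1-\delta)n$ of the $E_i$, and choose $v_i\in K\cap E_i$ for these $i$.

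Suppose first that at least $\delta n$ of the $v_i$ lie in $U$. Then $K\cap U$ is met by any $\delta$-net for the subspaces $E_i\cap U$ of $U$. Induction gives such a net of bounded size, whose members have dimension at most $w(\dim U)\le w(D)$.

Otherwise, at least $(1-2\delta)n$ of the vectors $\pi v_i$ are nonzero. Normalize these to unit vectors $x_i$, and put $M=\frac1n\sum_i x_ix_i^{\mathsf T}$. Since $x_ix_i^{\mathsf T}\preceq P_i$, we have $M\preceq\sigma I$. Also $\operatorname{tr}M\ge1-1/(2D)$.

The eigenvalues of $M$ other than the $c$ largest therefore sum to at least $1/(2D)$. So at least $c+1$ eigenvalues are at least $1/(2D^2)$. By the Cauchy–Binet formula, some $c+1$ of the $x_i$ have Gram determinant at least $(2D^2)^{-(c+1)}$.

The $(c+1)$-tuples of unit vectors in $\mathbb R^t$ satisfying this bound form a compact set. For each such tuple, some linear surjection $\mathbb R^t\to\mathbb R^c$ sends it to the vertices of a simplex containing $0$ in its interior. The kernel contains a positive combination of that tuple, and of every nearby tuple. By compactness, finitely many kernels serve all the tuples, and their number is bounded in terms of $D$.

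The preimages of these kernels under $\pi$ have dimension $w(D)$. One of them contains a positive combination of the $v_i$, and so meets $K$. Together with the net inside $U$, they form the required $(1-\delta)$-net.

**Step 2: from $1-\delta$ to $\varepsilon$.** Say that a set $\mathcal N$ of subspaces *kills* a tuple $(i_1,\dots,i_q)$ if every body meeting all of $E_{i_1},\dots,E_{i_q}$ meets a member of $\mathcal N$.

For a tuple $f=(f_1,\dots,f_T)$ of linear functionals, let
$$Q_f=\{x:f_j(x)>0\text{ for all }j\},\qquad R_f=\{i:E_i\cap Q_f=\emptyset\}.$$
The condition $E_i\cap Q_f=\emptyset$ is first-order in $f$ and a spanning $(k+1)$-tuple of $E_i$. By (T2), there is $q=q(k,D)$ with the following property. For every nonempty $I\subseteq[n]$, at least half of the tuples in $I^q$ hit every $R_f$ with $|R_f\cap I|\ge\delta|I|$.

We claim that all these tuples are killed by the net $\{W_1,\dots,W_T\}$ that Step 1 gives for $(E_i)_{i\in I}$. Let $K$ be a body missing every $W_j$. By separation, there is a functional $f_j$ that vanishes on $W_j$ and is positive on $K$. The convex set $Q_f$ contains $K$ and misses every $W_j$. It therefore meets fewer than $(1-\delta)|I|$ of the $E_i$ with $i\in I$. So each of our tuples contains an index $i\in R_f$, and $K$ misses $E_i$. This proves the claim.

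We finish with the greedy argument of [1]. Start with $\mathcal N=\emptyset$. Suppose some body misses all members of $\mathcal N$ and meets $E_i$ for all $i\in I$, where $|I|\ge\varepsilon n$. Then no tuple in $I^q$ is yet killed. Adding the net of Step 1 for $I$ kills at least $(\varepsilon n)^q/2$ of them. There are $n^q$ tuples in total, so the process stops with an ε-net of size at most $2T\varepsilon^{-q}$. ∎

## 4. Proof of Theorem 3

Let $r=\lceil d/3\rceil$. Let $V$ be Euclidean, of dimension $D\le3r+1$, and let $\mu$ be a probability measure on its $2$-dimensional subspaces. Call a body *heavy* if the subspaces meeting it have measure at least $\varepsilon$. We must find finitely many subspaces of dimension at most $r+2$ whose union meets every heavy body.

In affine language, the idea is to take a Minkowski average of $r$ random lines and add one random direction. The average reaches the interior of a heavy body in its $2r$ thickest directions. The extra direction corrects the remaining error, however thin the body is.

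### 4.1. Reductions

Call a measure *pure* if every alternating bilinear form on $V$ vanishes either on almost every $E$ or on almost no $E$.

Choose a subspace $\Lambda\subseteq\bigwedge^2V$ of least dimension for which $\{E:\bigwedge^2E\subseteq\Lambda\}$ has positive measure. The restriction of $\mu$ to this set is pure. By exhaustion, $\mu$ is a countable sum of pure measures. Finitely many of them carry all but $\varepsilon/2$ of the mass. Each heavy body is $\varepsilon/2$-heavy for the normalization of one of these. So we may assume that $\mu$ is pure.

For a functional $f$, we have $E\subseteq\ker f$ if and only if $f\wedge g$ vanishes on $E$ for all functionals $g$. By purity, this event has probability $0$ or $1$. Replace $V$ by the smallest subspace containing almost every $E$, and intersect the bodies with it. Now the probability is $0$ for every $f\ne0$.

Choose $E$ according to $\mu$, and then choose independent uniform unit vectors $a,b\in E$. Let $\mathbf P$ be the law of $\omega=(a,b)$, and let $\Omega$ be its compact support. We have:

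**(A)** For each nonzero functional $g$, almost surely $g(b)\ne0$.

**(B)** Each alternating form in $(a,b)$ is almost surely zero or almost surely nonzero.

Take independent samples $\omega_i=(a_i,b_i)$ for $1\le i\le r$, and an independent standard Gaussian vector $z\in V$. Put
$$W=\operatorname{span}(a_1+\dots+a_r,\ b_1,\dots,b_r,\ z).$$

**Proposition 8.** *There is $\delta>0$ such that every heavy body contains $D+1$ points whose convex hull meets $W$ with probability at least $\delta$.*

The event that $W$ meets the convex hull of $D+1$ given points ranges over a semialgebraic family. So Proposition 8 and (T2) imply Theorem 3.

We need one elementary lemma, a form of Radon's argument.

**Lemma 9.** *Let $\ell\le2r$. Consider a probability distribution on a convex cone $\Gamma\subseteq\mathbb R^\ell$ that gives mass zero to every linear hyperplane. With positive probability, all strictly positive combinations of $r$ independent samples lie in the interior of $\Gamma$.*

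*Proof.* The case $\ell=0$ is trivial. Otherwise, take $2r+1$ samples. Almost surely, the first $\ell+1$ span $\mathbb R^\ell$ and satisfy a linear relation with no zero coefficient. Split the relation by sign into two equal sums, one of which has at most $r$ terms. Their common value is a strictly positive combination of all $\ell+1$ vectors, so it is interior to $\Gamma$.

Extend the smaller side to a set of $r$ samples. Any strictly positive combination of these is a positive multiple of that interior point plus a point of $\Gamma$, and so is interior. Thus, almost surely, some $r$ of the $2r+1$ samples have the required property. The lemma follows by symmetry. ∎

### 4.2. Proof of Proposition 8

Suppose the proposition fails. Then there are heavy bodies $K_n$ in which the convex hull of any $D+1$ points meets $W$ with probability less than $1/n$. Let $C_n$ be the closed convex cone generated by $K_n$. We pass to subsequences freely.

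**Step 1: approximation by a hyperplane section.** Let $G_n$ be the set of $\omega\in\Omega$ for which the line $a+\mathbb Rb$ meets $C_n$. For such $\omega$, let $v_n(\omega)$ be the point of this intersection nearest to $a$. By the symmetry $a\mapsto-a$,
$$\mathbf P(G_n)\ge\beta:=\varepsilon/2 .$$
By (A) and compactness of the sphere, there is $\kappa>0$ such that
$$\mathbf P(|g(b)|<\kappa)\le\beta/10\quad\text{for every unit functional }g.\tag{1}$$

Let $\theta_n\ge0$ be the least number for which some unit functional $f_n$ satisfies
$$\mathbf P\{\omega\in G_n:|f_n(v_n(\omega))|\le\theta_n\}\ge\beta/2 .$$
The minimum exists by upper semicontinuity. By (1), after changing the sign of $f_n$ if necessary, the set
$$G_n'=\{\omega\in G_n:\ |f_n(v_n(\omega))|\le\theta_n,\ \ f_n(b)\ge\kappa\}$$
has measure at least $\beta/5$.

Define $h_n(\omega)=f_n(b)a-f_n(a)b$. On $G_n$ we have the identity
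$$f_n(b)\,v_n=h_n+f_n(v_n)\,b.\tag{2}$$

We may assume that $f_n\to f$, and that the restrictions of $\mathbf P$ to $G_n'$ converge weakly to a nonzero measure $\mathbf P'\le\mathbf P$. Let $\Omega'$ be the support of $\mathbf P'$. Every point of $\Omega'$ is a limit of points $\omega_n\in G_n'$. In particular, $f(b)\ge\kappa$ on $\Omega'$.

**Step 2: rescaling.** Choose an orthonormal basis of $V$ that diagonalizes $\int h_nh_n^{\mathsf T}d\mathbf P$. We may assume that these bases converge. In this basis, the coordinates of $h_n$ are alternating forms that are mutually orthogonal in $L^2(\mathbf P)$. Let their norms be $\sigma_{n,1}\ge\dots\ge\sigma_{n,D}$, and set $\sigma_{n,j}=0$ for $j>D$. Put
$$\eta_n=\max(\theta_n,\ \sigma_{n,2r+1}).$$
Assume for now that every $\eta_n$ is positive. The case $\eta_n=0$ is treated at the end.

We may assume that $\theta_n/\eta_n\to\tau\in[0,1]$. We may also assume that $\sigma_{n,j}/\eta_n$ tends to infinity for $j\le\ell$ and has a finite limit for $j>\ell$. Necessarily $\ell\le2r$.

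Let $A_n:V\to\mathbb R^D$ divide the $j$th coordinate by $\sigma_{n,j}$ if $j\le\ell$, and by $\eta_n$ otherwise. After passing to a subsequence, the following hold.

- The maps $\eta_nA_n$ converge to a linear map $\Pi$ with image $\{0\}\times\mathbb R^{D-\ell}$.
- The maps $A_nh_n$ converge uniformly on $\Omega$ to a map $h$. Indeed, their coordinates are $L^2$-bounded in a finite-dimensional space of continuous functions on $\Omega$.
- The cones $A_nC_n$ converge to a closed convex cone $C$, in the Hausdorff metric on their intersections with the unit ball.

Let $\gamma$ consist of the first $\ell$ coordinates of $h$. These are orthonormal alternating forms. By (B), $\gamma(\omega)$ almost surely avoids any given linear hyperplane of $\mathbb R^\ell$.

Apply $A_n$ to (2) and pass to the limit along points of $G_n'$. We obtain:
$$\text{for each }\omega\in\Omega'\text{ there is }t\in[-\tau,\tau]\text{ with }h(\omega)+t\,\Pi b\in C.\tag{3}$$
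In particular, the projection $\Gamma$ of $C$ to the first $\ell$ coordinates contains $\gamma(\Omega')$.

**Step 3: the span of $C$ has codimension at most $r$.** Suppose first that $\tau=0$. Then $\eta_n=\sigma_{n,2r+1}$ for large $n$. So the first $2r+1$ coordinates of $h$ are nonzero and mutually orthogonal. By (B), they remain linearly independent on $\Omega'$, which has positive measure. By (3), $\dim C\ge2r+1\ge D-r$.

Now suppose that $\tau>0$. We show that $C$ spans $\mathbb R^D$. Suppose that a nonzero functional $g$ vanishes on $C$. Then $g\Pi\ne0$, since otherwise $g$ would give a linear hyperplane of $\mathbb R^\ell$ containing $\gamma(\Omega')$. Put $g_n=\eta_ngA_n$, so that $g_n\to g\Pi$.

By the minimality of $\theta_n$ and by (1), there is $\omega_n=(a_n,b_n)\in G_n$ with
$$|g_n(v_n(\omega_n))|>\tfrac12\theta_n|g_n|,\qquad |f_n(b_n)|\ge\kappa,\qquad |g_n(b_n)|\ge\kappa|g_n| .$$
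Indeed, these conditions exclude a subset of $G_n$ of measure less than $\beta/2+\beta/5$.

Put $y_n=A_nv_n(\omega_n)\in A_nC_n$ and $t_n=f_n(v_n(\omega_n))/\eta_n$. By (2),
$$f_n(b_n)\,y_n=A_nh_n(\omega_n)+t_n\,\eta_nA_nb_n .$$

- If $t_n$ has a bounded subsequence, then $y_n$ has a limit point $y\in C$, and $|g(y)|\ge\frac12\tau|g\Pi|>0$.
- If $|t_n|\to\infty$, then $|f_n(b_n)|\,y_n/|t_n|$ has a limit point $\pm\Pi b\in C$, and $|g(\Pi b)|\ge\kappa|g\Pi|>0$.

Both cases contradict the choice of $g$.

**Step 4: a transversal intersection in the limit.** Sample $\omega_1,\dots,\omega_r$ independently from the normalization of $\mathbf P'$. The span of $C$ projects onto $\mathbb R^\ell$, so $\Pi$ induces a surjection from $V$ onto $\mathbb R^D/\operatorname{span}C$. This quotient has dimension at most $r$. By (A), almost surely
$$\operatorname{span}C+\operatorname{span}(\Pi b_1,\dots,\Pi b_r)=\mathbb R^D.\tag{4}$$
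By Lemma 9, with positive probability the point
$$x=\sum_{i=1}^r h(\omega_i)/f(b_i)$$
projects into the interior of $\Gamma$. Fix $\omega_1,\dots,\omega_r\in\Omega'$ with both properties.

The relative interior of $C$ projects onto the interior of $\Gamma$. Hence there is $z\in V$ such that $x+\Pi z$ lies in the relative interior of $C$. Taking a small simplex around this point, write
$$x+\Pi z=\sum_{j=1}^q\lambda_jc_j,\qquad q\le D+1,\quad\lambda_j>0,$$
where the $c_j$ are nonzero points of $C$ that span $\operatorname{span}C$. Choose nonzero $w_{n,j}\in C_n$ with $A_nw_{n,j}\to c_j$.

**Step 5: stability.** For $(\omega_1',\dots,\omega_r',z')\in\Omega^r\times V$ near $(\omega_1,\dots,\omega_r,z)$, put
$$x_n'=\sum_i h_n(\omega_i')/f_n(b_i')\ \in\ \sum_ia_i'+\operatorname{span}(b_1',\dots,b_r').$$
Consider the following linear system in the unknowns $\lambda_j'$ and $t_i'$:
$$\sum_j\lambda_j'A_nw_{n,j}-\sum_it_i'\,\eta_nA_nb_i'=A_nx_n'+\eta_nA_nz'.\tag{5}$$
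As $n\to\infty$ and the primed data tend to the unprimed data, this system converges to
$$\sum_j\lambda_j'c_j-\sum_it_i'\,\Pi b_i=x+\Pi z .$$
By (4), the limit system has a surjective coefficient matrix. It also has a solution with every $\lambda_j'>0$. Therefore (5) has such a solution for all large $n$ and all primed data in a fixed neighbourhood $\mathcal O$ of the unprimed data.

Since $A_n$ is invertible, (5) shows that the subspace $W$ defined by the primed data contains $\sum_j\lambda_j'w_{n,j}$. Each $w_{n,j}$ is a positive multiple of a point of $K_n$, so $W$ meets the convex hull of these $q$ points. The probability of $\mathcal O$ is positive and independent of $n$. This contradicts the choice of $K_n$.

**The case $\eta_n=0$.** It remains to treat a subsequence with $\eta_n=0$ throughout. We may assume that the number $\ell\le2r$ of nonzero $\sigma_{n,j}$ is constant. Then $h_n$ takes values in the span $V_n$ of the first $\ell$ basis vectors. Since $\theta_n=0$, identity (2) gives $f_n(b)v_n=h_n$ on $G_n'$.

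Define the isomorphism $A_n:V_n\to\mathbb R^\ell$ by dividing the $j$th coordinate by $\sigma_{n,j}$. Let $h=\lim A_nh_n$ and $C=\lim A_n(C_n\cap V_n)$. Then $C$ contains $h(\Omega')$, and Lemma 9 gives $\omega_1,\dots,\omega_r\in\Omega'$ for which $x$ is interior to $C$. Step 5 now applies, with the terms containing $\eta_n$ or $\Pi$ omitted, and gives the same contradiction.

This proves Proposition 8, and with it Theorem 3. ∎

## 5. What remains open

Write $c=d-m$, and let $1\le k\le m$. By Theorems 1 and 2, bounded nets do not exist when $m<k(\lfloor c/2\rfloor+1)$, and they do exist when $m\ge kc$. These ranges cover every case for $c\le2$, but leave a gap for $c\ge3$.

The first open case is that of lines in $\mathbb R^5$ with nets of planes. The net size in Theorem 3 depends on the measure, and we do not know whether it can be bounded in terms of $d$ and $\varepsilon$ alone.
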